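# Forcing axiom failure for a proper forcing of size $\aleph_2$

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 The forcing axiom for small proper forcing notions fails**

[In ZFC there is a proper, $\aleph_1$-centered forcing notion of cardinality $\le\aleph_2$ whose forcing axiom fails for $\aleph_2$ dense sets (1.14). It preserves all cofinalities and all stationary subsets of regular cardinals, and it serves for every $\lambda>\aleph_1$ at once. This answers a question of Asperó and Tananimit. Neither occurrence of $\aleph_2$ can be lowered (1.15).]

**§2 There are counterexamples which are generic for $k$ models at a time**

[The forcing axiom for the stratified $\aleph_{1.5}$-chain condition is known to be consistent. It becomes false when any finite bound is put on the number of models of each height (2.3).]

## §1 The forcing axiom for small proper forcing notions fails

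**1.1 Definition.** 1) $FA(\mathbb P,\lambda)$ says that for any $\lambda$ dense open subsets of the forcing notion $\mathbb P$, some directed $G\subseteq\mathbb P$ intersects all of them. For a class $\mathfrak K$, $FA(\mathfrak K,\lambda)$ says that this holds for each $\mathbb P\in\mathfrak K$. We write $p\le q$ when $q$ is the stronger condition.

2) $\mathbb P$ is *$\aleph_1$-centered* if it is a union of $\aleph_1$ sets, in each of which any finitely many conditions have a common upper bound in $\mathbb P$. This implies the $\aleph_2$-c.c.

Shelah [Sh784] proved that for each regular $\lambda>\aleph_1$, $FA(\mathbb P,\lambda)$ fails for some $\mathbb P$ preserving the stationary subsets of all regular uncountable $\theta\le\lambda$. His $\mathbb P$ has cardinality $\le 2^\lambda$ and adds no sequences of ordinals of length $<\lambda$. Asperó and Tananimit [AT] extended the failure, for $\lambda=\aleph_2$, to the class of $\aleph_2$-c.c. forcing notions preserving stationary subsets of $\omega_1$. They asked [AT, §1] whether $FA(\mathfrak K,\aleph_2)$ is consistent when $\mathfrak K$ is the class of *proper* $\aleph_2$-c.c. forcing notions. In the positive direction, Asperó and Golshani [AG] showed that it is consistent for the class of proper forcing notions of cardinality $\aleph_1$.

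We show that the answer is no, already for proper $\aleph_1$-centered forcing notions of cardinality $\aleph_2$; see 1.14. We do not keep Shelah's clause on short sequences, and by 1.15(4) it cannot be kept together with the chain condition.

Several ingredients come from earlier work. Trying one forcing notion, and using its axiom to define the next, is the plan of [Sh784]. Our forcing is modelled on those of [AT], which combine finite approximations to clubs (Baumgartner [Ba]) with side conditions (Todorčević [To]). The restriction on order types in 1.5(c) and the idea of first bounding the canonical functions (1.11) are from [AT]. The use of countably many colourings in 1.13 is in the spirit of Shelah's non-uniformization theorem [Sh:f, Appendix, §3].

There are two new points. We uniformize along an antichain of stationary subsets of $\omega_1$, so that each countable model makes at most one demand; this gives properness. We also replace models by countable sets covering them; this gives the bound $\aleph_2$.

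**1.2 Notation.** 1) For $\alpha<\omega_2$ fix a $\subseteq$-increasing continuous sequence $\langle b_{\alpha,\delta}:\delta<\omega_1\rangle$ of countable sets with union $\alpha$. Let $f_\alpha(\delta)=\operatorname{otp}(b_{\alpha,\delta})$.

2) An ordinal is *indecomposable* if it is an ordinal power $\omega^\varepsilon$ with $\varepsilon>0$.

3) A *model* is a countable $N\prec(\mathcal H(\chi),\in)$, where $\chi$ is regular and large enough. Its *height* is $\delta_N=N\cap\omega_1$, an indecomposable ordinal.

4) Fix a club $E_*\subseteq[\omega_2]^{\aleph_0}$ such that for every $a\in E_*$, the set $\delta_a:=a\cap\omega_1$ is an ordinal and $a\cap\alpha=b_{\alpha,\delta_a}$ for all $\alpha\in a$. Such a club exists, since $N\cap\omega_2$ has these properties whenever the model $N$ contains $\langle b_{\alpha,\delta}:\alpha<\omega_2,\delta<\omega_1\rangle$.

**1.3 Observation.** 1) If $a\in E_*$, then $\alpha\mapsto f_\alpha(\delta_a)$ is one-to-one on $a$, with values $<\operatorname{otp}(a)$.

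2) If $\delta$ is indecomposable, then a finite union of sets of ordinals, each of order type $<\delta$, has order type $<\delta$.

*Proof.* 1) For $\alpha\in a$ we have $f_\alpha(\delta_a)=\operatorname{otp}(a\cap\alpha)$.

2) The order type of the union is at most the natural sum of the order types, and $\delta$ is closed under natural sums. $\square_{1.3}$

**1.4 Definition.** 1) A *system* is a sequence $\bar A=\langle A_{\alpha,\delta}:\alpha<\omega_2,\delta<\omega_1\rangle$ of subsets of $\omega_1$.

2) A *selector* for $\bar A$ is a function $g:\omega_1\to\omega_1$ such that for each $\alpha<\omega_2$, the set $\{\delta:g(\delta)\in A_{\alpha,\delta}\}$ contains a club of $\omega_1$.

3) For $1\le k<\omega$, $\bar A$ is *$k$-solvable* if there is a club $E\subseteq E_*$ with the following property. Whenever $a_0,\dots,a_{k-1}\in E$ (repetitions allowed) satisfy $\delta_{a_0}=\dots=\delta_{a_{k-1}}=\delta$, there is $\xi\le\max_{\ell<k}\operatorname{otp}(a_\ell)$ such that $\xi\in A_{\alpha,\delta}$ for all $\alpha\in\bigcup_{\ell<k}a_\ell$.

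4) A family $\mathcal Z\subseteq[\omega_2]^{\le\aleph_0}$ is *suitable* for $\bar A$ if:

- (a) every countable subset of $\omega_2$ is included in a member of $\mathcal Z$;
- (b) $\mathcal Z$ is closed under finite unions;
- (c) if $Z\in\mathcal Z$ and $\xi,\delta<\omega_1$, then $\{\alpha\in Z:\xi\in A_{\alpha,\delta}\}\in\mathcal Z$.

**1.5 Definition.** For a system $\bar A$ and a suitable $\mathcal Z$, the forcing notion $\mathbb P=\mathbb P(\bar A,\mathcal Z)$ is given as follows.

(A) A condition is a tuple $p=(u,g,\bar Z,w)=(u^p,g^p,\bar Z^p,w^p)$ such that:

- (a) $u$ is a finite set of countable indecomposable ordinals, $g:u\to\omega_1$, and $\bar Z=\langle Z_\delta:\delta\in u\rangle$ with each $Z_\delta\in\mathcal Z$;
- (b) if $\delta\in u$ and $\alpha\in Z_\delta$, then $g(\delta)\in A_{\alpha,\delta}$;
- (c) if $\delta<\delta'$ are in $u$, then $g(\delta)<\delta'$ and $\operatorname{otp}(Z_\delta)<\delta'$;
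- (d) $w$ is a finite set of triples $(\alpha,\beta,\gamma)$ with $\alpha<\omega_2$ and $\beta<\gamma<\omega_1$;
- (e) if $(\alpha,\beta,\gamma)\in w$ and $\delta\in u\cap(\beta,\gamma]$, then $\alpha\notin Z_\delta$.

(B) $p\le q$ iff $u^p\subseteq u^q$, $g^p\subseteq g^q$, $w^p\subseteq w^q$, and $Z^p_\delta\subseteq Z^q_\delta$ for all $\delta\in u^p$.

Let $F(p)$ be the set of first coordinates of the triples in $w^p$.

For each $\alpha$ the forcing will add a club $C_\alpha$. The statement "$\alpha\in Z_\delta$" puts $\delta$ into $C_\alpha$, and a triple $(\alpha,\beta,\gamma)$ keeps $C_\alpha$ out of $(\beta,\gamma]$.

**1.6 Observation.** 1) Every system has a suitable $\mathcal Z$ of cardinality $\aleph_2$. For such a $\mathcal Z$ we have $|\mathbb P(\bar A,\mathcal Z)|=\aleph_2$.

2) A finite set of conditions has a common upper bound provided that for any $p,q$ in it:

- (i) $g^p$ and $g^q$ agree on $u^p\cap u^q$;
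- (ii) if $\delta\in u^p$, $\delta'\in u^q$ and $\delta<\delta'$, then $g^p(\delta)<\delta'$ and $\operatorname{otp}(Z^p_\delta)<\delta'$;
- (iii) if $(\alpha,\beta,\gamma)\in w^p$ and $\delta\in u^q\cap(\beta,\gamma]$, then $\alpha\notin Z^q_\delta$.

*Proof.* 1) The $\aleph_2$ sets $b_{\alpha,\delta}$ satisfy 1.4(4)(a). Close this family under finite unions and under the $\aleph_1$ operations in 1.4(4)(c). The conditions are finite objects over $\omega_2\cup\mathcal Z$.

2) Take the union of the $u$'s, of the $g$'s, of the $w$'s, and, for each $\delta$, of those sets $Z_\delta$ which are defined. Clauses (a) and (b) of 1.5 follow from (i) and 1.4(4)(b). Clause (c) follows from (ii) and 1.3(2). Clause (d) is clear, and (e) follows from (iii). $\square_{1.6}$

**1.7 Claim.** *$\mathbb P(\bar A,\mathcal Z)$ is $\aleph_1$-centered.*

*Proof.* For a condition $p$, the set $Y_p=F(p)\cup\bigcup_{\delta\in u^p}Z^p_\delta$ is countable, so it is included in a member of $E_*$. By 1.3(1) there is $\varepsilon_p<\omega_1$ such that $\alpha\mapsto f_\alpha(\varepsilon_p)$ is one-to-one on $Y_p$. Put
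$$t(p)=\bigl(\varepsilon_p,\ g^p,\ \{(f_\alpha(\varepsilon_p),\beta,\gamma):(\alpha,\beta,\gamma)\in w^p\}\bigr).$$
The function $t$ takes at most $\aleph_1$ values. So it suffices to verify (i)–(iii) of 1.6(2) when $t(p)=t(q)$. Write $\varepsilon=\varepsilon_p=\varepsilon_q$.

Since $g^p=g^q$, we have $u^p=u^q$, and (i) and (ii) hold. Suppose (iii) fails, so that $(\alpha,\beta,\gamma)\in w^p$, $\delta\in u^q\cap(\beta,\gamma]$ and $\alpha\in Z^q_\delta$. There is $(\alpha',\beta,\gamma)\in w^q$ with $f_{\alpha'}(\varepsilon)=f_\alpha(\varepsilon)$. Both $\alpha$ and $\alpha'$ lie in $Y_q$, so $\alpha=\alpha'$. This contradicts clause (e) for $q$. $\square_{1.7}$

**1.8 Claim.** *Let $\mathbb P=\mathbb P(\bar A,\mathcal Z)$, let $N$ be a model with $\bar A,\mathcal Z\in N$, and let $\delta=\delta_N$. If $q\in\mathbb P$, $\delta\in u^q$ and $N\cap\omega_2\subseteq Z^q_\delta$, then $q$ is $(N,\mathbb P)$-generic.*

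*Proof.* Let $\mathcal I\in N$ be dense open. The hypothesis on $q$ passes to stronger conditions. So it suffices to assume $q\in\mathcal I$ and to find $r\in\mathcal I\cap N$ compatible with $q$.

**Stage A: Describing $q$ inside $N$.** Put
$$v=u^q\cap\delta,\qquad U=\bigcup_{\varepsilon\in v}Z^q_\varepsilon,\qquad R=F(q)\cap N,\qquad m=|F(q)\setminus R|.$$
By clause (c) there is $\zeta<\delta$ such that $\varepsilon$, $g^q(\varepsilon)$ and $\operatorname{otp}(Z^q_\varepsilon)$ are $\le\zeta$ for all $\varepsilon\in v$. By 1.3(2), $\operatorname{otp}(U)<\delta$. We do not claim that $U\in N$.

Let $X$ be the set of all $r\in\mathcal I$ such that:

- $(*)_1$ $u^r\cap(\zeta+1)=v$ and $g^r\restriction v=g^q\restriction v$;
- $(*)_2$ $w^q\cap N\subseteq w^r$;
- $(*)_3$ $Z^q_\varepsilon\cap R\subseteq Z^r_\varepsilon$ for all $\varepsilon\in v$;
- $(*)_4$ $|F(r)\setminus R|=m$.

Apart from $\mathcal I$, this definition uses only finitely many ordinals, all in $N$. Hence $X\in N$. Also $q\in X$.

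**Stage B: There is $r\in X\cap N$ with $(F(r)\setminus R)\cap U=\emptyset$.** First note:

- $(*)_5$ for every countable $B\subseteq\omega_2$ there is $r\in X$ with $(F(r)\setminus R)\cap B=\emptyset$.

[Why? Otherwise there is a counterexample $B\in N$. Then $B\subseteq N$, while $q\in X$ and $F(q)\setminus R$ is disjoint from $N$.]

By $(*)_5$ we can choose $r_i\in X$ for $i<\omega_1$ so that the sets $F(r_i)\setminus R=\{\alpha_{i,0}<\dots<\alpha_{i,m-1}\}$ are pairwise disjoint. Every one-to-one $\omega_1$-sequence of ordinals has a strictly increasing subsequence of length $\omega_1$. Thinning out $m$ times, we may therefore assume that $\langle\alpha_{i,\ell}:i<\omega_1\rangle$ is strictly increasing for each $\ell<m$. By elementarity we may take $\langle r_i:i<\omega_1\rangle\in N$.

For $\ell<m$, the set $\{i<\delta:\alpha_{i,\ell}\in U\}$ has order type at most $\operatorname{otp}(U)<\delta$. By 1.3(2), some $i<\delta$ lies in none of these $m$ sets. Then $r=r_i$ belongs to $N$ and is as required.

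**Stage C: This $r$ is compatible with $q$.** We check 1.6(2). As $r\in N$, the following are all $<\delta$: the members of $u^r$, the values of $g^r$, the order types of the sets $Z^r_\varepsilon$, and the last two coordinates of the triples in $w^r$. Also each $Z^r_\varepsilon$ is included in $N$.

*Clause (i).* We have $u^q\cap u^r=v$, so $(*)_1$ applies.

*Clause (ii).* Let $\varepsilon<\varepsilon'$.

Suppose $\varepsilon\in u^r$ and $\varepsilon'\in u^q$. If $\varepsilon'\in v$, use clause (c) for $r$. Otherwise $\varepsilon'\ge\delta$, and we use $r\in N$.

Suppose $\varepsilon\in u^q$ and $\varepsilon'\in u^r$, so that $\varepsilon\in v$. If $\varepsilon'\in v$, use clause (c) for $q$. Otherwise $\varepsilon'>\zeta$ by $(*)_1$, and we use the choice of $\zeta$.

*Clause (iii), for triples of $q$.* Suppose $(\alpha,\beta,\gamma)\in w^q$, $\varepsilon\in u^r\cap(\beta,\gamma]$ and $\alpha\in Z^r_\varepsilon$. Then $\alpha\in N\cap\omega_2\subseteq Z^q_\delta$, so $\delta\notin(\beta,\gamma]$ by clause (e) for $q$. As $\beta<\varepsilon<\delta$, we get $\gamma<\delta$. Thus the triple belongs to $N$, and hence to $w^r$ by $(*)_2$. This contradicts clause (e) for $r$.

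*Clause (iii), for triples of $r$.* Suppose $(\alpha,\beta,\gamma)\in w^r$, $\varepsilon\in u^q\cap(\beta,\gamma]$ and $\alpha\in Z^q_\varepsilon$. As $\gamma<\delta$, we have $\varepsilon\in v$. So $\alpha\in F(r)\cap U$, and Stage B gives $\alpha\in R$. By $(*)_3$, $\alpha\in Z^r_\varepsilon$. This again contradicts clause (e) for $r$. $\square_{1.8}$

**1.9 Conclusion.** *If $\bar A$ is $1$-solvable and $\mathcal Z$ is suitable, then $\mathbb P=\mathbb P(\bar A,\mathcal Z)$ is proper.*

*Proof.* Let $E$ witness $1$-solvability. Let $N$ be a model containing $\bar A,\mathcal Z,E$, let $\delta=\delta_N$, and let $p\in\mathbb P\cap N$. Since $N\cap\omega_2\in E$, there is $\xi$ lying in $A_{\alpha,\delta}$ for all $\alpha\in N\cap\omega_2$. By 1.4(4)(a),(c) there is $Z\in\mathcal Z$ with
$$N\cap\omega_2\subseteq Z\subseteq\{\alpha:\xi\in A_{\alpha,\delta}\}.$$
Obtain $q$ from $p$ by adding $\delta$ to $u^p$, with $g^q(\delta)=\xi$ and $Z^q_\delta=Z$. Clause (b) holds by the choice of $Z$. Clauses (c) and (e) persist because $p\in N$. So $q$ is a condition above $p$, and it is $(N,\mathbb P)$-generic by 1.8. $\square_{1.9}$

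**1.10 Claim.** *If $\bar A$ is $1$-solvable, $\mathcal Z$ is suitable and $FA(\mathbb P(\bar A,\mathcal Z),\aleph_2)$ holds, then $\bar A$ has a selector.*

*Proof.* For $\alpha<\omega_2$, $\beta<\omega_1$ and nonzero limit $\gamma<\omega_1$, let
$$\mathcal I_{\alpha,\beta}=\{p:\alpha\in Z^p_\delta\text{ for some }\delta\in u^p\text{ with }\delta>\beta\},$$
$$\mathcal J_{\alpha,\gamma}=\{p:(\gamma\in u^p\text{ and }\alpha\in Z^p_\gamma)\text{, or }(\alpha,\beta',\gamma)\in w^p\text{ for some }\beta'\}.$$
These $\aleph_2$ sets are open. To see that $\mathcal I_{\alpha,\beta}$ is dense, apply the construction in 1.9 to a model containing $p,\alpha,\beta$. To see that $\mathcal J_{\alpha,\gamma}$ is dense, suppose $p$ fails the first alternative. Choose $\beta'<\gamma$ with $u^p\cap(\beta',\gamma)=\emptyset$, and add $(\alpha,\beta',\gamma)$ to $w^p$. Clause (e) still holds.

Let $G$ be directed and meet all these sets. Let $g:\omega_1\to\omega_1$ extend the function $\bigcup_{p\in G}g^p$, and put
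$$C_\alpha=\{\delta:\text{for some }p\in G,\ \delta\in u^p\text{ and }\alpha\in Z^p_\delta\}.$$
By clause (b), $g(\delta)\in A_{\alpha,\delta}$ for all $\delta\in C_\alpha$. The sets $\mathcal I_{\alpha,\beta}$ make $C_\alpha$ unbounded.

Let $\gamma<\omega_1$ be a limit point of $C_\alpha$, and take $p\in G\cap\mathcal J_{\alpha,\gamma}$. Suppose $(\alpha,\beta',\gamma)\in w^p$. Choose $\delta\in C_\alpha\cap(\beta',\gamma)$, witnessed by $p'\in G$. Then a common upper bound of $p$ and $p'$ violates clause (e). So $p$ satisfies the first alternative, and $\gamma\in C_\alpha$. Hence $C_\alpha$ is a club. $\square_{1.10}$

It remains to find a solvable system with no selector. Only $k=1$ is needed in this section; the general case is for §2.

**1.11 Claim.** *The system $\bar A^*$ given by $A^*_{\alpha,\delta}=\{\xi<\omega_1:\xi>f_\alpha(\delta)\}$ is $k$-solvable for every $k$.*

*Proof.* Take $E=E_*$ and $\xi=\max_{\ell<k}\operatorname{otp}(a_\ell)$, and use 1.3(1). $\square_{1.11}$

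The next claim is the familiar passage from a bound on the canonical functions to non-saturation.

**1.12 Claim.** *If $\bar A^*$ has a selector, then there are $I\subseteq\omega_2$ of cardinality $\aleph_2$ and stationary sets $T_\alpha\subseteq\omega_1$, for $\alpha\in I$, such that:*

- $\boxtimes$ *for every $a\in E_*$, at most one $\alpha\in a\cap I$ satisfies $\delta_a\in T_\alpha$.*

*Proof.* Let $g$ be a selector. For each $\delta<\omega_1$ fix a one-to-one map $\pi_\delta:g(\delta)\to\omega$. For each $\alpha<\omega_2$ we have $f_\alpha(\delta)<g(\delta)$ on a club. So for some $n_\alpha<\omega$ the set
$$T_\alpha=\{\delta:f_\alpha(\delta)<g(\delta)\text{ and }\pi_\delta(f_\alpha(\delta))=n_\alpha\}$$
is stationary. Choose $I$ of cardinality $\aleph_2$ on which $n_\alpha$ is constant. If $\alpha,\alpha'\in a\cap I$ and $\delta_a\in T_\alpha\cap T_{\alpha'}$, then $f_\alpha(\delta_a)=f_{\alpha'}(\delta_a)$. By 1.3(1), $\alpha=\alpha'$. $\square_{1.12}$

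**1.13 Claim.** *Assume $2^{\aleph_0}>\aleph_1$ and $1\le k<\omega$. Then some $k$-solvable system has no selector.*

*Proof.* If $\bar A^*$ has no selector, we are done by 1.11. Otherwise take $\langle T_\alpha:\alpha\in I\rangle$ from 1.12. Let $K=\{0,\dots,k\}$. For $c:I\to K$ define a system $\bar A^c$ by
$$A^c_{\alpha,\delta}=\begin{cases}K\setminus\{c(\alpha)\}&\text{if }\alpha\in I\text{ and }\delta\in T_\alpha,\\ K&\text{otherwise.}\end{cases}$$

- $(*)_1$ Each $\bar A^c$ is $k$-solvable.

[Why? Let $a_0,\dots,a_{k-1}\in E_*$ have the same $\delta_{a_\ell}=\delta$. By $\boxtimes$, the members of a given $a_\ell$ together exclude at most one element of $K$ at $\delta$. As $|K|=k+1$, some $\xi\in K$ is excluded by none. It is finite, so $\xi\le\operatorname{otp}(a_0)$.]

- $(*)_2$ There are $c_m:I\to K$, for $m<\omega$, such that for any distinct $\alpha_0,\dots,\alpha_k\in I$, some $m$ satisfies $c_m(\alpha_\ell)=\ell$ for all $\ell\le k$.

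[Why? As $2^{\aleph_0}\ge\aleph_2$, we can choose distinct $x_\alpha\in{}^\omega2$ for $\alpha\in I$. List the countably many functions $\alpha\mapsto h(x_\alpha\restriction n)$, where $n<\omega$ and $h:{}^n2\to K$. Any $k+1$ distinct reals have distinct restrictions to some $n$.]

Suppose toward a contradiction that each $\bar A^{c_m}$ has a selector $g_m$. For $\alpha\in I$, the stationary set $T_\alpha$ meets the intersection of the countably many clubs associated with $\alpha$. So there is $\delta(\alpha)\in T_\alpha$ such that
$$g_m(\delta(\alpha))\in K\setminus\{c_m(\alpha)\}\quad\text{for every }m<\omega.$$
Since $|I|=\aleph_2$, there are distinct $\alpha_0,\dots,\alpha_k\in I$ with the same value $\delta(\alpha_\ell)=\delta$. Take $m$ as in $(*)_2$. Then $g_m(\delta)\in K$, yet $g_m(\delta)\ne\ell$ for every $\ell\le k$. This is a contradiction, so some $\bar A^{c_m}$ is as required. $\square_{1.13}$

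**1.14 Conclusion (Main Theorem).** *There is a forcing notion $\mathbb P$ such that:*

- *$(\alpha)$ $|\mathbb P|\le\aleph_2$;*
- *$(\beta)$ $\mathbb P$ is proper and $\aleph_1$-centered, so it satisfies the $\aleph_2$-c.c.;*
- *$(\gamma)$ $\mathbb P$ preserves all cofinalities, and all stationary subsets of every regular uncountable cardinal;*
- *$(\delta)$ $FA(\mathbb P,\lambda)$ fails for $\lambda=\aleph_2$, hence for every cardinal $\lambda>\aleph_1$, regular or singular.*

*In particular, the forcing axiom for proper $\aleph_2$-c.c. forcing notions and $\aleph_2$ dense sets is inconsistent with ZFC.*

*Proof.* Clause $(\gamma)$ follows from $(\beta)$: properness takes care of $\aleph_1$, and the chain condition takes care of all larger regular cardinals.

*Case 1: $2^{\aleph_0}=\aleph_1$.* Let $\mathbb P$ be Cohen forcing ${}^{<\omega}2$. Consider the $\aleph_1$ dense open sets $\{s:\ell g(s)\ge n\}$ for $n<\omega$, and $\{s:s\not\subseteq x\}$ for $x\in{}^\omega2$. A directed set meeting all of them would give a real different from every real.

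*Case 2: $2^{\aleph_0}>\aleph_1$.* By 1.13 there is a $1$-solvable system $\bar A$ with no selector. Take a suitable $\mathcal Z$ of cardinality $\aleph_2$, and let $\mathbb P=\mathbb P(\bar A,\mathcal Z)$. Clause $(\alpha)$ holds by 1.6(1), clause $(\beta)$ by 1.7 and 1.9, and clause $(\delta)$ by 1.10. $\square_{1.14}$

**1.15 Remark.** The theorem is best possible in the following respects, granting the consistency of the relevant large cardinals in (1) and (4). The results quoted here were not used above.

1) The number of dense sets cannot be lowered to $\aleph_1$, since PFA is consistent [Ba].

2) The cardinality cannot be lowered to $\aleph_1$. By [AG, Theorem 0.1] with $\kappa=\aleph_3$, it is consistent that $FA(\mathbb P,\aleph_2)$ holds for all proper $\mathbb P$ of cardinality $\aleph_1$.

3) The $\aleph_2$-c.c. cannot be improved to the c.c.c., since $MA_{\aleph_2}$ is consistent.

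4) One cannot also require, as in [Sh784], that $\mathbb P$ add no sequences of ordinals of length $<\aleph_2$. If $FA(\mathbb P,\lambda)$ fails, then every condition has incompatible extensions; otherwise the extensions of some condition would form a directed set meeting every dense set. If in addition $\mathbb P$ is $\aleph_2$-c.c. and adds no $\omega_1$-sequences of ordinals, its completion is an $\aleph_2$-Souslin algebra, so there is an $\aleph_2$-Souslin tree. There is no such tree in Mitchell's model [Mi] of the tree property at $\aleph_2$.

## §2 There are counterexamples which are generic for $k$ models at a time

Asperó and Mota [AM] proved the consistency of the forcing axiom, for any prescribed number of dense sets, for the $\aleph_{1.5}$-c.c. forcing notions. This chain condition asks for conditions which are generic for finitely many models simultaneously. In [AT, §1] their theorem is extended to the larger class $\mathfrak K_\omega$ defined below, in which only stratified families of models are considered. We show that every finite approximation to this class already has a false forcing axiom.

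**2.1 Definition.** 1) ([AT]) A finite set $\mathcal N$ of models is *stratified* if $\operatorname{otp}(N\cap\omega_2)<\delta_{N'}$ whenever $N,N'\in\mathcal N$ and $\delta_N<\delta_{N'}$.

2) For $1\le k\le\omega$, let $\mathfrak K_k$ be the class of $\mathbb P$ such that for every large enough regular $\chi$ there is a club $D$ of models with the following property. Suppose that:

- (a) $\mathcal N\subseteq D$ is finite and stratified, with at most $k$ members of each height;
- (b) $N_0\in\mathcal N$ has minimal height, and $p\in\mathbb P\cap N_0$.

Then some $q\ge p$ is $(N,\mathbb P)$-generic for all $N\in\mathcal N$.

The classes $\mathfrak K_k$ decrease with $k$ and consist of proper forcing notions. Intersecting countably many clubs shows that $\mathfrak K_\omega=\bigcap_{1\le k<\omega}\mathfrak K_k$.

**2.2 Claim.** *If $\bar A$ is $k$-solvable and $\mathcal Z=[\omega_2]^{\le\aleph_0}$, then $\mathbb P(\bar A,\mathcal Z)\in\mathfrak K_k$.*

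*Proof.* Clearly $\mathcal Z$ is suitable. Let $E$ witness $k$-solvability, and let $D$ be the club of models containing $\bar A,\mathcal Z,E$. Let $\mathcal N,N_0,p$ be as in 2.1(2), and let $s=\{\delta_N:N\in\mathcal N\}$. For $\delta\in s$ put
$$Z_\delta=\bigcup\{N\cap\omega_2:N\in\mathcal N,\ \delta_N=\delta\}.$$
This is a union of at most $k$ members of $E$. By $k$-solvability there is $\xi_\delta\in\bigcap_{\alpha\in Z_\delta}A_{\alpha,\delta}$ with
$$\xi_\delta\le\max\{\operatorname{otp}(N\cap\omega_2):N\in\mathcal N,\ \delta_N=\delta\}.$$
Obtain $q$ from $p$ by adding each $\delta\in s$ to $u^p$, with $g^q(\delta)=\xi_\delta$ and $Z^q_\delta=Z_\delta$. Clauses (a), (b) and (d) of 1.5 are clear.

Since $p\in N_0$, the following are all below $\min(s)$: the members of $u^p$, the values of $g^p$, the order types of the sets $Z^p_\varepsilon$, and the last two coordinates of the triples in $w^p$. This gives clause (e), and also clause (c) except when both ordinals are in $s$. If $\delta<\delta'$ are in $s$, then stratification gives $\xi_\delta<\delta'$, and together with 1.3(2) it gives $\operatorname{otp}(Z_\delta)<\delta'$.

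So $q$ is a condition above $p$. By 1.8 it is generic for every $N\in\mathcal N$. $\square_{2.2}$

**2.3 Conclusion.** *For every $k$ with $1\le k<\omega$ there is an $\aleph_1$-centered $\mathbb P\in\mathfrak K_k$, of cardinality $\le2^{\aleph_0}$, for which $FA(\mathbb P,\aleph_2)$ fails. Thus $FA(\mathfrak K_k,\aleph_2)$ is false for each finite $k$, although by [AT] it is consistent for the intersection of these classes.*

*Proof.* If $2^{\aleph_0}=\aleph_1$, use Cohen forcing as in 1.14; there every condition is generic for every model. Otherwise, by 1.13, take a $k$-solvable system $\bar A$ with no selector, and let $\mathbb P=\mathbb P(\bar A,[\omega_2]^{\le\aleph_0})$. Its cardinality is at most $\aleph_2^{\aleph_0}=2^{\aleph_0}$. Now apply 1.7, 2.2 and 1.10. $\square_{2.3}$

**2.4 Remark.** We do not know whether 2.3 remains true if "stratified" is omitted from 2.1(2). Nor do we know whether the forcing notion in 2.3 can always be taken of cardinality $\le\aleph_2$.
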